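\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[$\theta$-convolution bodies via the triangle inequality]{Brunn-Minkowski inequality for $\theta$-convolution bodies via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Brunn-Minkowski inequality for $\theta$-convolution bodies due to Alonso-Guti\'errez and Mart\'in Go\~ni, including its equality cases. The sharp estimate comes from one application of the triangle inequality in $L^n[0,1]$, and the extremal bodies are shown to be simplices by a linear independence argument. The proof needs neither Ball's bodies, nor the solution of an auxiliary extremal problem, nor the Rogers-Shephard theorem.
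\end{abstract}

\maketitle

\section{Introduction}

Let $K,L\subseteq\R^n$ be convex bodies, that is, compact convex sets with interior points, and let $|\cdot|$ stand for volume. The Brunn-Minkowski inequality \cite[Theorem 7.1.1]{Sch}, which remains valid for all non-empty compact convex sets, states that
\begin{equation}\label{eq:BM}
|K+L|^\frac1n\geq|K|^\frac1n+|L|^\frac1n.
\end{equation}
A point $z$ belongs to $K+L$ exactly when $K$ meets $z-L$. Asking for a large intersection instead leads to the $\theta$-convolution bodies
$$
K+_\theta L:=\{z\in K+L\,:\,|K\cap(z-L)|\geq\theta M(K,L)\},\qquad 0\leq\theta\leq1,
$$
where $M(K,L)=\max_z|K\cap(z-L)|$.

Alonso-Guti\'errez, Jim\'enez and Villa \cite{AJV} asked by what factor the right-hand side of \eqref{eq:BM} has to be multiplied when $K+L$ is replaced by $K+_\theta L$, and showed that $1-\theta^\frac1n$ is admissible. Alonso-Guti\'errez and Mart\'in Go\~ni \cite[Theorem 1.1]{AM} improved this factor, and found the best one for $\theta\geq\left(\frac34\right)^n$. Our aim is to give a simpler proof of their theorem, which reads as follows.

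\begin{thm}\label{thm:main}
Any two convex bodies $K,L\subseteq\R^n$ satisfy
\begin{equation}\label{eq:large}
|K+_\theta L|^\frac1n\geq\frac12\binom{2n}{n}^\frac1n(1-\theta^\frac1n)\left(|K|^\frac1n+|L|^\frac1n\right)
\end{equation}
if $\left(\frac34\right)^n\leq\theta\leq1$, and
\begin{equation}\label{eq:small}
|K+_\theta L|^\frac1n\geq\left(1-\left(\frac43-\frac16\binom{2n}{n}^\frac1n\right)\theta^\frac1n\right)\left(|K|^\frac1n+|L|^\frac1n\right)
\end{equation}
if $0\leq\theta\leq\left(\frac34\right)^n$. For each $\left(\frac34\right)^n\leq\theta<1$, equality holds in \eqref{eq:large} if and only if, up to a translation, $K=-L$ is an $n$-dimensional simplex.
\end{thm}

\begin{rmk}
Translating $K$ or $L$ only translates $K+_\theta L$, so the words ``up to a translation'' cannot be omitted. They are implicit in \cite{AM}.
\end{rmk}

The proof in \cite{AM} rests on an inclusion of Ball's bodies of an $\alpha$-concave function in its super-level sets, obtained with supporting lines along each ray as in \cite{KM,ABG}. Recently Mart\'in Go\~ni \cite{M} found a proof without Ball's bodies, which also gives a stronger estimate. He regards $|K+_\theta L|^\frac1n$ as a concave function of $\theta^\frac1n$ with known $L^n$ norm, and bounds it by a supporting line. He then solves an extremal problem: he finds the interval of possible slopes, shows that the integral of the $n$-th power of the line is strictly convex in the slope, and analyses the two extreme lines. The answer involves an implicitly defined constant, and Theorem \ref{thm:main} follows once that constant is estimated.

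We start, as in \cite{M}, from a supporting line of this concave function, but we do not optimize. The observation is that the line is a non-negative combination of the two functions
$$
1\qquad\text{and}\qquad\binom{2n}{n}^\frac1n(1-\theta^\frac1n),
$$
which are unit vectors of $L^n[0,1]$. The triangle inequality then bounds the sum of the two coefficients from below, and this gives \eqref{eq:large} wherever the second function is smaller than the first. The whole estimate is the single line \eqref{eq:chain}.

For the equality cases, both earlier proofs quote a characterization of simplices. The one in \cite{AM} is taken from \cite{AJV}, where it is deduced from a theorem of Soltan, and the one in \cite{M} is the equality case of the Rogers-Shephard inequality \cite{RS}. We will prove directly what is needed, which is the following form of the result of Rogers and Shephard.

\begin{thm}\label{thm:simplex}
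A convex body $K\subseteq\R^n$ is a simplex if and only if
\begin{equation}\label{eq:linear}
|K+_\theta(-K)|^\frac1n=(1-\theta^\frac1n)|K-K|^\frac1n\qquad\text{for every }0\leq\theta<1.
\end{equation}
\end{thm}

The first step of the proof, that \eqref{eq:linear} makes intersections of translates of $K$ homothetic to $K$, is classical \cite{RS,C}. From there, the usual route shows first that $K$ is a polytope and then that it is a simplex (see \cite{RS} and \cite[Section 4.2]{AP}). We show instead, in one step, that the equations of the tangent hyperplanes of $K$ are linearly independent. The characterization has a large literature, surveyed in \cite{So}, and we make no claim of priority for this step.

Section \ref{sec:prelim} fixes the notation and collects some standard facts, with their proofs. Theorem \ref{thm:simplex} is proved in Section \ref{sec:simplex}; it is used only for the equality cases. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and ends by showing that another choice of the first unit vector yields the stronger estimate of \cite{M}.

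\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\Vert\cdot\Vert$ for the norm of $L^n[0,1]$. For convex bodies $K,L\subseteq\R^n$ and $\theta\in[0,1]$ we set
$$
c=\binom{2n}{n}^\frac1n,\qquad m=\frac{|K|^\frac1n+|L|^\frac1n}{2},\qquad
\ell(\theta)=c(1-\theta^\frac1n),\qquad f(\theta)=|K+_\theta L|^\frac1n.
$$
Thus \eqref{eq:large} says that $f(\theta)\geq m\ell(\theta)$, and \eqref{eq:BM} says that $f(0)\geq2m$. We have $c<4$ and
$$
\Vert\ell\Vert^n=\binom{2n}{n}\int_0^1ns^{n-1}(1-s)^n\,ds=1.
$$
We will use several times that nested convex bodies of equal volume coincide.

\subsection{The covariogram and the volume of its super-level sets}\label{subsec:cov}

The facts in this subsection come from \cite{AJV,AM}, and are gathered in this form in \cite[Lemma 3.1]{M}.

The function $g(z)=|K\cap(z-L)|$ is the convolution of the characteristic functions of $K$ and $L$. Hence it is continuous, it vanishes outside $K+L$, and its integral is $|K||L|$. For $z,w\in K+L$ and $\lambda\in[0,1]$,
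$$
K\cap\big((1-\lambda)z+\lambda w-L\big)\supseteq(1-\lambda)\big(K\cap(z-L)\big)+\lambda\big(K\cap(w-L)\big),
$$
so $g^\frac1n$ is concave on $K+L$ by \eqref{eq:BM}. The non-empty compact sets $D_s=K+_{s^n}L$ are therefore convex and satisfy $D_{(1-\lambda)r+\lambda s}\supseteq(1-\lambda)D_r+\lambda D_s$. By \eqref{eq:BM} again, \emph{$f$ is a concave function of $\theta^\frac1n$}. It is clearly non-increasing.

By Fubini's theorem and the bound $M(K,L)\leq\min\{|K|,|L|\}$,
\begin{equation}\label{eq:norm}
\Vert f\Vert^n=\int_0^1|K+_\theta L|\,d\theta=\frac{\int_{\R^n}g}{M(K,L)}=\frac{|K||L|}{M(K,L)}\geq\max\{|K|,|L|\}\geq m^n.
\end{equation}
Moreover, $\Vert f\Vert=m$ if and only if $M(K,L)=|K|=|L|$, that is, if and only if $K$ is a translate of $-L$.

\subsection{Tangent hyperplanes}\label{subsec:tangent}

A point $y\in\partial K$ is called regular if $K$ has only one supporting hyperplane at $y$. That hyperplane, and the closed half-space it bounds that contains $K$, are then called tangent. \emph{Every convex body is the intersection of its tangent half-spaces} \cite[Theorem 18.8]{R}.

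We recall the reason. Let $q\notin K$, and let $o$ and $w=(1-t)o+tq$, $0<t<1$, be interior points of $K$. A point of $\partial K$ nearest to $w$ lies on a ball contained in $K$, so it is regular. The signed distance $d$ to its tangent hyperplane, positive inside $K$, satisfies
$$
t\,d(q)=d(w)-(1-t)d(o)\leq\operatorname{dist}(w,\partial K)-(1-t)\operatorname{dist}(o,\partial K),
$$
which is negative when $w$ is close enough to $\partial K$.

\section{A characterization of simplices by their convolution bodies}\label{sec:simplex}

Throughout this section $L=-K$, so that $g(z)=|K\cap(z+K)|$ and $M(K,L)=|K|$.

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Assume \eqref{eq:linear}, and let $D=K+_{2^{-n}}(-K)=\{g\geq2^{-n}|K|\}$. For all $x,y\in K$, convexity gives
$$
K\subseteq(2K-x)\cap(2K-y),
$$
and the set on the right has volume $2^ng\left(\frac{x-y}{2}\right)$. Hence $\frac12(K-K)\subseteq D$. By \eqref{eq:linear} these two convex bodies have the same volume, so they coincide. Since $g=2^{-n}|K|$ on $\partial D$ by continuity, we conclude that
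\begin{equation}\label{eq:intersection}
K=(2K-x)\cap(2K-y)\qquad\text{if }x,y\in K\text{ and }x-y\in\partial(K-K).
\end{equation}

Let $(H_i)_{i\in I}$ be the distinct tangent hyperplanes of $K$. For each $i$, choose a regular point $y_i\in H_i$, the affine function $u_i$ that vanishes on $H_i$ and maps $K$ onto $[0,1]$, and a point $x_i\in K$ with $u_i(x_i)=1$. The vector $x_i-y_i$ maximizes the linear part of $u_i$ over $K-K$, so \eqref{eq:intersection} applies to the pair $x_i,y_i$.

Let $j\neq i$. Since $y_j$ is not an interior point of $K=(2K-x_i)\cap(2K-y_i)$, one of the midpoints
$$
\frac{y_j+x_i}{2},\qquad\frac{y_j+y_i}{2}
$$
lies in $\partial K$. A supporting hyperplane at that midpoint contains both ends of the corresponding segment. In particular it contains the regular point $y_j$, so it is $H_j$. Thus $H_j$ contains $x_i$ or $y_i$. It cannot contain $y_i$, whose only supporting hyperplane is $H_i$. Therefore
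$$
u_j(x_i)=\delta_{ij}\qquad\text{for all }i,j\in I.
$$
The affine functions $u_j$ are then linearly independent, so there are at most $n+1$ of them. By Section \ref{subsec:tangent}, the convex body $K$ is an intersection of at most $n+1$ half-spaces, that is, a simplex.

The converse is a standard computation (cf. \cite[Section 2]{AJV}). Let $K$ be a simplex with barycentric coordinates $u_0,\dots,u_n$, let $v_j$ be the linear part of $u_j$, and put $N(z)=\sum_j\max\{v_j(z),0\}$. Since $\sum_ju_j=1$, the set
$$
K\cap(z+K)=\big\{x\,:\,u_j(x)\geq\max\{v_j(z),0\}\text{ for all }j\big\}
$$
is a translate of $(1-N(z))K$ if $N(z)\leq1$, and is empty otherwise. So $K+_\theta(-K)=\{N\leq1-\theta^\frac1n\}$, and \eqref{eq:linear} follows because $N$ is positively homogeneous.
\end{proof}

\section{The inequality for $\theta$-convolution bodies}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
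Inequality \eqref{eq:large} is trivial for $\theta=1$. Fix $\left(\frac34\right)^n\leq\theta_0<1$, so that $0<\ell(\theta_0)\leq\frac c4<1$. By Section \ref{subsec:cov}, $f$ is a non-negative, non-decreasing, concave function of the variable $\ell\in[0,c]$. A supporting line at the interior point $\ell(\theta_0)$ gives numbers $a,b$ with
$$
f\leq a+b\ell\quad\text{on }[0,1],\qquad f(\theta_0)=a+b\ell(\theta_0).
$$
Here $b\geq0$ by monotonicity, and $a\geq f(1)\geq0$. By \eqref{eq:norm}, the triangle inequality and $\Vert1\Vert=\Vert\ell\Vert=1$,
\begin{equation}\label{eq:chain}
m\leq\Vert f\Vert\leq\Vert a+b\ell\Vert\leq a+b\leq\frac{a}{\ell(\theta_0)}+b=\frac{f(\theta_0)}{\ell(\theta_0)}.
\end{equation}
This is \eqref{eq:large}.

For $\theta^\frac1n\leq\frac34$ we interpolate, as in \cite{AM}, between $f(0)\geq2m$ and $f\left(\left(\frac34\right)^n\right)\geq\frac{cm}{4}$. Concavity gives
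$$
f(\theta)\geq\left(1-\frac43\theta^\frac1n\right)2m+\frac43\theta^\frac1n\,\frac{cm}{4}=\left(1-\left(\frac43-\frac c6\right)\theta^\frac1n\right)2m,
$$
which is \eqref{eq:small}.

Suppose that $f(\theta_0)=m\ell(\theta_0)$, so that all the inequalities in \eqref{eq:chain} are equalities. The first one shows that, after a translation, $L=-K$. The last one gives $a=0$, because $\ell(\theta_0)<1$. The second one then gives $f=b\ell$ almost everywhere. In fact $f(\theta)=b\ell(\theta)$ for every $\theta<1$, since
$$
b\ell(\theta)\geq f(\theta)\geq f(\theta')=b\ell(\theta')\qquad\text{for almost every }\theta'>\theta
$$
and $\ell$ is continuous. Hence $f(\theta)=(1-\theta^\frac1n)f(0)$ for $\theta<1$, and $K$ is a simplex by Theorem \ref{thm:simplex}.

Conversely, let $K=-L$ be a simplex. Then $f$ is a multiple of $\ell$ on $[0,1)$ by Theorem \ref{thm:simplex}, and $\Vert f\Vert=m$ by the equality case of \eqref{eq:norm}. So $f=m\ell$ on $[0,1)$.
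\end{proof}

The proof of Theorem \ref{thm:main} is now complete. To close, we note that the same argument recovers the stronger result \cite[Theorem 1.1]{M}. Let $n\geq2$, so that $c>2$. As $\beta$ goes from $0$ to $1$, the norm of $2(1-\beta\theta^\frac1n)$ decreases strictly and continuously from $2$ to $\frac2c<1$. Following \cite{M}, let $\beta_n\in(0,1)$ be the value for which
$$
k(\theta)=2(1-\beta_n\theta^\frac1n)
$$
is a unit vector. Since $k(0)<\ell(0)$ and $k(1)>\ell(1)$, the functions $k$ and $\ell$ cross at a single point $\theta_*\in(0,1)$.

\begin{cor}[Mart\'in Go\~ni]
Let $n\geq2$ and let $K,L\subseteq\R^n$ be convex bodies. Then $f\geq mk$ on $[0,\theta_*]$ and $f\geq m\ell$ on $[\theta_*,1]$. For each $\theta_*\leq\theta<1$, equality holds if and only if, up to a translation, $K=-L$ is a simplex.
\end{cor}

\begin{proof}
Fix $\theta_*\leq\theta_0<1$, and write a supporting line of $f$ at $\theta_0$ as $ak+b\ell$. Its value at $\theta=1$ shows that $a\geq0$. If $b\geq0$, then $m\leq\Vert f\Vert\leq\Vert ak+b\ell\Vert\leq a+b$. If $b<0$, its value at $\theta=0$ gives $2m\leq2a+cb<2(a+b)$. In both cases, since $k(\theta_0)\geq\ell(\theta_0)$,
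$$
f(\theta_0)\geq(a+b)\ell(\theta_0)\geq m\ell(\theta_0).
$$
In particular $f\geq mk$ at $\theta_*$. This also holds at $0$, and hence on $[0,\theta_*]$ by concavity.

Equality at $\theta_0$ forces $a+b=m$, so $b\geq0$ and $m=\Vert f\Vert=\Vert ak+b\ell\Vert$. Thus $L=-K$ after a translation, and $f=ak+b\ell$ almost everywhere. As $\theta\to1$, the sets $K+_\theta(-K)$ decrease to $\{0\}$, so $f(\theta)\to0$ and $a=0$. The rest of the argument, and the converse, are as in Theorem \ref{thm:main}.
\end{proof}

\end{document}
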